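\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\svol}{svol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}

\title{Duality and the convexity of area functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics subject classification}: 52A38, 52A21, 49Q15, 53C60.}

\begin{document}

\begin{abstract}
We show that, for each $k \geq 2$, no definition of volume on normed spaces induces convex $k$-area functionals together with its dual. The obstruction is present at every smooth and strongly convex norm, and it comes from Grothendieck's inequality. The same method shows that every such normed space fails to be calibrated for the Holmes-Thompson volume in some larger space, and that this persists for all proper geometric means of the Busemann and Holmes-Thompson volumes. We also prove an affine inequality which holds for all convex definitions of volume, and a local version of Busemann's convexity conjecture in codimension two.
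\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A normed space carries many reasonable volumes, and they come in dual pairs. The dual of Busemann's volume, which is the Hausdorff measure, is the symplectic volume of Holmes and Thompson. Gromov's mass* is dual to his mass, and the volume of the inscribed Riemannian metric is dual to that of the circumscribed one.

For variational problems one wants the induced area functionals to be convex. For hypersurfaces this requirement is compatible with duality, since both the Busemann and the Holmes-Thompson area are convex. In higher codimension, however, at least one member of each of the three pairs is not convex. One may hope that a better choice, for instance a self-dual volume lying between those of Busemann and Holmes-Thompson, restores the symmetry.

We prove that there is no such choice, in any dimension $k \geq 2$. Moreover, the failure is not caused by a few special norms. It occurs for every definition of volume at every smooth and strongly convex norm.

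We now give the precise statements, using the terminology of \cite{alvarez_thompson}. All normed spaces are real and, unless stated otherwise, of finite dimension.

\begin{Definition}
A definition of volume $\mu$ associates with every normed space $W$ a norm $\mu_W$ on the line $\Lambda^{\dim W} W$, such that
\begin{enumerate}
\item Euclidean spaces receive their usual volume;
\item linear maps of norm at most $1$ between spaces of equal dimension do not increase volume.
\end{enumerate}
The dual definition $\mu^*$ is obtained by letting $\mu^*_W$ be the norm dual to $\mu_{W^*}$.
\end{Definition}

The $\mu$-volume of the unit ball $B$ of a $k$-dimensional space is a linear invariant of $B$, denoted by $\V_\mu(B)$. Let $B^\circ$ be the polar body, $\svol$ the symplectic volume and $\omega_k$ the volume of the Euclidean unit ball. For the Busemann volume $\mu^b$, the Holmes-Thompson volume $\mu^{ht}$ and the dual of an arbitrary $\mu$ we have
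\begin{equation} \label{eq_invariants}
\V^b(B)=\omega_k, \quad \V^{ht}(B)=\frac{\svol(B \times B^\circ)}{\omega_k}, \quad \V_{\mu^*}(B)=\frac{\svol(B \times B^\circ)}{\V_\mu(B^\circ)}.
\end{equation}

Applying $\mu$ to the $k$-dimensional subspaces of a normed space $V$ gives a function $\mu_k$ on the cone $\Lambda^k_sV$ of simple $k$-vectors, the {\bf $k$-volume density}. It is {\it extendibly convex} if it extends to a norm on $\Lambda^kV$. By a theorem of Burago and Ivanov \cite{burago_ivanov04}, this happens precisely when flat $k$-discs minimize area among real chains with the same boundary. The condition can be tested one plane at a time.

\begin{Definition}
A $k$-dimensional subspace $W \subset V$ is calibrated for $\mu$ if there is $\Omega \in \Lambda^kV^*$ with $|\Omega| \leq \mu_k$ on $\Lambda_s^kV$ and equality on $\Lambda^kW$. A normed space is universally calibrated if it is calibrated in each normed space which contains it isometrically. We call $\mu$ $k$-convex if $\mu_k$ is extendibly convex in every normed space.
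\end{Definition}

Thus $\mu$ is $k$-convex if and only if all $k$-dimensional normed spaces are universally calibrated.

Mass* \cite{gromov83}, the inscribed Riemannian volume \cite{ivanov08} and Bernig's centroid body volume \cite{bernig14} are $k$-convex for all $k$. Busemann's density is convex in codimension one \cite{busemann49}, and Burago and Ivanov \cite{burago_ivanov12} showed that $\mu^b$ is $2$-convex. Its convexity in the remaining cases was conjectured by Busemann, see \cite[Problem 10]{busemann_petty56}.

The negative results in the literature concern particular volumes and particular norms. Busemann, Ewald and Shephard \cite{busemann_ewald_shephard} found a norm for which the Holmes-Thompson density is not extendibly convex, and Burago and Ivanov \cite{burago_ivanov02} gave another one.

Our main theorem applies to all definitions of volume, with no regularity assumption on them. By a {\it Minkowski norm} we mean a norm whose square is smooth, with positive definite Hessian, away from the origin.

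\begin{MainTheorem} \label{mainthm_duality}
Let $\mu$ be a definition of volume and let $W$ be a space of dimension $k \geq 2$ with a Minkowski norm. If $W$ is universally calibrated for $\mu$, then $W^*$ is not universally calibrated for $\mu^*$.
\end{MainTheorem}

\begin{Corollary} \label{cor_duality}
Let $k \geq 2$. A definition of volume and its dual are never both $k$-convex. In particular, no self-dual definition of volume is $k$-convex.
\end{Corollary}

The conclusion of Theorem \ref{mainthm_duality} extends to an open and dense set of norms (Proposition \ref{prop_open}). It does not extend to all norms. Indeed, $\ell^2_\infty$ is isometric to its dual and is the range of a projection of norm one in every larger space, so it is universally calibrated for all $\mu$.

For $0 \leq \theta \leq 1$, the geometric mean $(\mu^b)^{1-\theta}(\mu^{ht})^\theta$ is a definition of volume. It is self-dual if $\theta=\frac12$. Our second theorem shows that the examples in \cite{busemann_ewald_shephard, burago_ivanov02} are the rule, and that the theorem of \cite{burago_ivanov12} does not survive any step in the direction of $\mu^{ht}$.

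\begin{MainTheorem} \label{mainthm_ht}
Let $k \geq 2$ and $0<\theta \leq 1$. No $k$-dimensional space with a Minkowski norm is universally calibrated for $(\mu^b)^{1-\theta}(\mu^{ht})^\theta$. In particular, this applies to the Holmes-Thompson volume.
\end{MainTheorem}

Corollary \ref{cor_duality} also has a quantitative form. A single body separates all convex definitions of volume from all their duals, namely a ball with a thin belt removed:
\begin{displaymath}
B_\eta:=\left\{x \in \R^k : |x| \leq 1, \ x_2^2+\ldots+x_k^2 \leq \cos^2 \eta\right\}.
\end{displaymath}

\begin{MainTheorem} \label{mainthm_gap}
For each $k \geq 2$ there are $c,\eta_0>0$ such that
\begin{displaymath}
\V_\mu(B_\eta) \geq (1+c\eta^3) \V_{\nu^*}(B_\eta)
\end{displaymath}
for all $0<\eta<\eta_0$ and all $k$-convex definitions of volume $\mu$ and $\nu$.
\end{MainTheorem}

The idea of the proofs is as follows. Embed $W$ into a space of continuous functions; the use of sup-normed spaces and of forms on them in this context goes back to \cite{gromov83, burago_ivanov02, burago_ivanov12}. A calibration gives a lower bound for the volumes of all norms close to the given one. If the norm is perturbed by a rapidly oscillating function, then the corresponding perturbation of the plane has almost rank one on each small part of the sphere, and the quadratic part of the calibration hardly sees it. Grothendieck's inequality allows us to add up these local estimates. Passing to the dual norm, on the other hand, creates a term of the size of the Dirichlet integral of the perturbation, and nothing can compensate for it.

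We do not decide Busemann's conjecture. The Dirichlet term is absent for $\mu^b$, so our obstruction does not apply to it. What we can prove is that the conjecture holds locally in codimension two (Proposition \ref{prop_codim_two}). We also stress that our negative results concern calibrations, hence chains with real coefficients. We make no claim about integer chains.

\section{Notations and background}

Let $k \geq 2$. We identify $\R^k$ with its dual and write $S$ for the Euclidean unit sphere and $\sigma$ for the rotation invariant probability measure on it. Functions on $S$ other than norms are extended $0$-homogeneously, so that their gradients are tangent to $S$. If $P$ is a probability measure on $S$, then $\|\cdot\|_P$ is the norm of $L^2(P)$, for scalar as well as vector valued functions.

For a norm $h$ on $\R^k$, let $J_\mu(h)$ be the $\mu$-volume of $e_1 \wedge \ldots \wedge e_k$ in $(\R^k,h)$. We put $J_\mu(h):=0$ if $h$ is a seminorm but not a norm. Then $J_\mu$ is monotone, $J_\mu(|\cdot|)=1$ and $J_\mu(h \circ A)=|\det A| J_\mu(h)$ for linear maps $A$. For vectors $v_1,\ldots,v_k$ in a normed space,
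\begin{equation} \label{eq_density}
\mu_k(v_1 \wedge \ldots \wedge v_k)=J_\mu\left(y \mapsto \left\|\textstyle\sum_i y_iv_i\right\|\right).
\end{equation}
With $h^*$ denoting the dual norm, we have
\begin{equation} \label{eq_jacobians}
J_{\mu^*}(h^*)=\frac{1}{J_\mu(h)}, \quad J_b(h)=\left(\int_S h^{-k}d\sigma\right)^{-1}, \quad J_{ht}(h)=\int_S (h^*)^{-k}d\sigma.
\end{equation}

Wherever the gradient of a norm exists, it satisfies $h^*(\nabla h(p))=1$ and $\langle \nabla h(p),p\rangle=h(p)$. If $h$ is a Minkowski norm, then so is $h^*$, and the gradients of $\frac12 h^2$ and $\frac12 (h^*)^2$ are mutually inverse diffeomorphisms of $\R^k \setminus \{0\}$. In particular,
\begin{displaymath}
\gamma:S \to S, \quad \gamma(p):=\frac{\nabla h(p)}{|\nabla h(p)|}
\end{displaymath}
is an odd diffeomorphism. Minkowski norms are dense among all norms with respect to uniform convergence on $S$. For these facts see \cite{schneider_book}.

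We use Grothendieck's theorem in the following form.

\begin{Theorem}[Grothendieck \cite{grothendieck53}, see also {\cite[Section 2]{pisier12}}] \label{thm_grothendieck}
There is an absolute constant $K_G$ with the following property. For each bounded bilinear form $\beta$ on $C(S) \times C(S)$ there are probability measures $P_1,P_2$ on $S$ such that
\begin{displaymath}
|\beta(u,v)| \leq K_G \|\beta\| \, \|u\|_{P_1}\|v\|_{P_2}, \quad u,v \in C(S).
\end{displaymath}
\end{Theorem}

The next two results are needed only in the last section.

\begin{Theorem}[Busemann, \cite{busemann49}] \label{thm_busemann}
If $V$ is a normed space of dimension $k+1$, then $\mu^b_k$ is a norm on $\Lambda^kV$.
\end{Theorem}

\begin{Theorem}[Terpstra \cite{terpstra39}, see also {\cite[Theorem 5.25]{dacorogna_book}}] \label{thm_terpstra}
A quadratic form on the real $2 \times k$ matrices which is non-negative on the matrices of rank one is the sum of a positive semidefinite form and a linear combination of $2 \times 2$ minors.
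\end{Theorem}

\section{Calibrations on a function space}

In this section $h$ is a Minkowski norm such that $(\R^k,h)$ is universally calibrated for $\mu$, and $J:=J_\mu$. We identify a $k$-tuple of functions in $C(S)$ with a continuous map $g:S \to \R^k$ and put
\begin{displaymath}
h_g(y):=\max_{p \in S}|\langle g(p),y\rangle|.
\end{displaymath}
Let $f:=\nabla h|_S$. Then $h_f=h$, which means that $y \mapsto \langle f,y\rangle$ is an isometric embedding of $(\R^k,h)$ into $C(S)$.

\begin{Lemma} \label{lemma_form}
There is an alternating $k$-linear form $\Omega$ on $C(S)$ such that
\begin{displaymath}
\Omega(f)=1, \qquad |\Omega(g)| \leq \frac{J(h_g)}{J(h)} \quad \text{for all } g \in C(S,\R^k).
\end{displaymath}
It satisfies $|\Omega(g)| \leq k^{k/2}J(h)^{-1}\prod_i \|g_i\|_\infty$.
\end{Lemma}

\proof
By assumption and \eqref{eq_density}, such a form $\Omega_F$ exists on every finite-dimensional subspace $F \subset C(S)$ containing $f_1,\ldots,f_k$. These subspaces are directed by inclusion. For fixed $g$, the number $\Omega_F(g)$ is defined for all large $F$ and bounded independently of $F$. We let $\Omega$ be the pointwise limit along an ultrafilter which refines the filter of tails.

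If $\|g_i\|_\infty \leq 1$ for all $i$, then $h_g \leq \sqrt k\,|\cdot|$. The last claim follows by homogeneity.
\endproof

\begin{Lemma} \label{lemma_expansion}
There are probability measures $m,P$ on $S$ and a quadratic form $N$ on $C(S,\R^k)$ such that
\begin{displaymath}
\Omega(f+G)=1+k\int_S \frac{\langle G(p),p\rangle}{h(p)}dm(p)+N(G)+R(G).
\end{displaymath}
If $G_1,\ldots,G_k$ are the components of $G$ in an arbitrary orthonormal basis, then
\begin{displaymath}
|N(G)| \leq C\sum_{i<j}\|G_i\|_P\|G_j\|_P, \qquad |R(G)| \leq C\sum_{|I| \geq 3}\prod_{i \in I}\|G_i\|_\infty.
\end{displaymath}
Here $I \subset \{1,\ldots,k\}$, and $C$ depends only on $k$, $J(h)$ and $\max_S|f|$.
\end{Lemma}

\proof
Let $L(G)$ and $N(G)$ be the terms of degree one and two in the polynomial $G \mapsto \Omega(f+G)$, and let $R(G)$ be the sum of the higher terms.

By the Riesz representation theorem, $L(G)=\int_S \langle G,z\rangle d\lambda$, where $\lambda$ is a finite positive measure and $z:S \to \R^k$ is measurable with $h(z)=1$. Moreover, $\lambda(S)$ is the supremum of $L(g)$ over all continuous $g$ with $h^*(g) \leq 1$ on $S$. For such a $g$ and $0 \leq t \leq 1$ we have $h_{f+t(g-f)} \leq h$, hence $\Omega(f+t(g-f)) \leq 1$. Differentiating at $t=0$ gives $L(g) \leq L(f)$. Therefore
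\begin{displaymath}
\lambda(S)=L(f)=\int_S\langle f,z\rangle d\lambda.
\end{displaymath}
Since $\langle f,z\rangle \leq 1$, we get $\langle f(p),z(p)\rangle=1$ for $\lambda$-almost all $p$. By strict convexity, this means $z(p)=p/h(p)$. From $\Omega(f+tf)=(1+t)^k$ we obtain $L(f)=k$. Hence $m:=\lambda/k$ is a probability measure, and $L$ has the stated form.

For $I=\{i_1<\ldots<i_{k-2}\}$, consider the bounded bilinear form
\begin{displaymath}
\beta_I(u,v):=\Omega(u,v,f_{i_1},\ldots,f_{i_{k-2}}).
\end{displaymath}
Let $P$ be the mean of the finitely many measures which Theorem \ref{thm_grothendieck} provides for these forms. Then $|\beta_I(u,v)| \leq C\|u\|_P\|v\|_P$ for all $I$.

Writing both $f$ and $G$ in another orthonormal basis changes $\Omega(f+G)$ at most by a sign. Expand the result multilinearly, and express the new components of $f$ through the old ones. This displays $N(G)$ as a linear combination of the numbers $\beta_I(G_i,G_j)$ with $i<j$. Up to sign the coefficients are minors of an orthogonal matrix, so they are bounded by $1$. The estimate for $N$ follows. The estimate for $R$ follows from the same expansion and the boundedness of $\Omega$.
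\endproof

For $e \in S$, let $\pi_e$ be the orthogonal projection onto $e^\perp$. Given a probability measure $P$ and a smooth function $w$ on $S$, we define
\begin{displaymath}
E_P(w):=\Big(\|\nabla w\|_P+\|w\|_\infty\Big)\Big(\min_{e \in S}\|\pi_e\nabla w\|_P+\|w\|_\infty\Big).
\end{displaymath}
Note that $E_P(w) \geq \|w\|_\infty^2$.

\begin{Proposition} \label{prop_second_variation}
There is a constant $C$ with the following property. Let $u_\epsilon$ be even functions on $S$ which are jointly smooth in $\epsilon$ and $p$, with $u_0=0$. Put $w:=\left.\frac{\partial u_\epsilon}{\partial \epsilon}\right|_{\epsilon=0}$. Then, as $\epsilon \to 0$,
\begin{displaymath}
\log \frac{J(he^{u_\epsilon})}{J(h)} \geq k\int_S u_\epsilon \, dm-C\epsilon^2E_P(w)+O(|\epsilon|^3).
\end{displaymath}
Only the last term has a constant which depends on the family $u_\epsilon$.
\end{Proposition}

\proof
For small $|\epsilon|$, the function $h_\epsilon:=he^{u_\epsilon}$ is a Minkowski norm. Let $G:=\nabla h_\epsilon-\nabla h$ on $S$. Then $h_{f+G}=h_\epsilon$ and, uniformly on $S$,
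\begin{displaymath}
G=\epsilon(h\nabla w+w\nabla h)+O(\epsilon^2), \qquad \frac{\langle G(p),p\rangle}{h(p)}=e^{u_\epsilon(p)}-1 \geq u_\epsilon(p).
\end{displaymath}
Choose an orthonormal basis whose first vector attains the minimum in the definition of $E_P(w)$. In each pair $i<j$ we have $j \geq 2$. Lemma \ref{lemma_expansion} thus gives
\begin{displaymath}
|N(G)| \leq C\epsilon^2E_P(w)+O(|\epsilon|^3), \qquad R(G)=O(|\epsilon|^3).
\end{displaymath}
It follows that
\begin{displaymath}
\frac{J(h_\epsilon)}{J(h)} \geq \Omega(f+G) \geq 1+k\int_S u_\epsilon\, dm-C\epsilon^2E_P(w)+O(|\epsilon|^3).
\end{displaymath}
Taking logarithms produces the additional term $-\frac12k^2\epsilon^2(\int_S w\,dm)^2$, which is absorbed by enlarging $C$.
\endproof

\section{Proof of Theorems \ref{mainthm_duality} and \ref{mainthm_ht}}

We first compute the effect of a perturbation on the dual norm.

\begin{Lemma} \label{lemma_dual}
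Let $h$ be a Minkowski norm. There are positive definite quadratic forms $q_p$ on $T_pS$, continuous in $p$, with the following property. If $w$ is smooth and even and $|\epsilon|$ is small, then $(he^{\epsilon w})^*=h^*e^{v_\epsilon}$, where $v_\epsilon$ is a smooth family of even functions with
\begin{displaymath}
v_\epsilon(\gamma(p))=-\epsilon w(p)+\epsilon^2q_p(\nabla w(p))+O(|\epsilon|^3)
\end{displaymath}
uniformly in $p \in S$.
\end{Lemma}

\proof
Let $h_\epsilon:=he^{\epsilon w}$. The gradient of $\frac12(h_\epsilon^*)^2$ is the inverse of the gradient of $\frac12h_\epsilon^2$. By the inverse function theorem, $v_\epsilon$ is a smooth family.

Fix $p$ and let $\xi:=\gamma(p)$. By the definition of the dual norm,
\begin{displaymath}
v_\epsilon(\xi)=\max_{x \in S,\ \langle \xi,x\rangle>0}\big(\Phi(x)-\epsilon w(x)\big), \qquad \Phi(x):=\log\frac{\langle \nabla h(p),x\rangle}{h(x)}.
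\end{displaymath}
The function $\Phi$ attains its maximum $0$ only at $p$. Its Hessian there is $-H_p$, where $H_p$ is the restriction of $D^2h(p)/h(p)$ to $T_pS$, which is positive definite. By the implicit function theorem, the maximum defining $v_\epsilon(\xi)$ is attained at $p-\epsilon H_p^{-1}\nabla w(p)+O(\epsilon^2)$. Substituting this point gives the claim with $q_p(y):=\frac12\langle H_p^{-1}y,y\rangle$.
\endproof

The next lemma says that the error terms $E_P$ cannot control a Dirichlet integral, whatever the measures involved.

\begin{Lemma} \label{lemma_oscillation}
Let $\rho,P,P'$ be probability measures on $S$, let $\psi:S \to S$ be an odd diffeomorphism and let $M>0$. Then there is a smooth even function $w$ with
\begin{displaymath}
\int_S|\nabla w|^2d\rho>M\big(E_P(w)+E_{P'}(w \circ \psi)\big).
\end{displaymath}
\end{Lemma}

\proof
Let $0<r<\frac12$. Cover $S$ by finitely many sets $U_\alpha \cup -U_\alpha$, where $U_\alpha$ is an open cap of angular radius $r$. Choose smooth even functions $\chi_\alpha$, compactly supported in $U_\alpha \cup -U_\alpha$, with $\sum_\alpha \chi_\alpha^2=1$. Let $e_\alpha$ be a unit vector orthogonal to the center of $U_\alpha$ and let $\ell_\alpha(p):=\langle p,e_\alpha\rangle$ for $p \in S$. On $U_\alpha$, the spherical gradient satisfies $|\nabla \ell_\alpha|^2=1-\ell_\alpha^2 \geq \frac12$.

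For $t \geq 1$, define on $U_\alpha$
\begin{displaymath}
w_{\alpha,1}:=t^{-1}\chi_\alpha\cos(t\ell_\alpha), \qquad w_{\alpha,2}:=t^{-1}\chi_\alpha\sin(t\ell_\alpha).
\end{displaymath}
Extend these functions evenly to $-U_\alpha$ and by zero to the rest of $S$. In what follows, the terms $O(t^{-1})$ are uniform on $S$ but may depend on the partition. The constants $C$ depend only on $\psi$.

We have $\|w_{\alpha,j}\|_\infty \leq t^{-1}$ and, on $U_\alpha$,
\begin{displaymath}
\nabla w_{\alpha,j}=s_{\alpha,j}\chi_\alpha\nabla \ell_\alpha+O(t^{-1}),
\end{displaymath}
where $s_{\alpha,1}:=-\sin(t\ell_\alpha)$ and $s_{\alpha,2}:=\cos(t\ell_\alpha)$. Hence
\begin{equation} \label{eq_lower_dirichlet}
\sum_{\alpha,j}\int_S|\nabla w_{\alpha,j}|^2d\rho \geq \frac12-O(t^{-1}).
\end{equation}

On $\psi^{-1}(U_\alpha)$ we find in the same way
\begin{displaymath}
\nabla(w_{\alpha,j} \circ \psi)=\big((s_{\alpha,j}\chi_\alpha) \circ \psi\big)\nabla(\ell_\alpha \circ \psi)+O(t^{-1}).
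\end{displaymath}
The map $\nabla(\ell_\alpha \circ \psi):S \to \R^k$ is bounded by $C$ and is $C$-Lipschitz, and $\psi^{-1}(U_\alpha)$ has diameter at most $Cr$. So there is a unit vector $e$ with $|\pi_e\nabla(\ell_\alpha \circ \psi)| \leq Cr$ on $\psi^{-1}(U_\alpha)$. As $w_{\alpha,j} \circ \psi$ is even, we obtain on all of $S$
\begin{align*}
|\nabla(w_{\alpha,j} \circ \psi)| & \leq C|\chi_\alpha \circ \psi|+O(t^{-1}),\\
|\pi_e\nabla(w_{\alpha,j} \circ \psi)| & \leq Cr|\chi_\alpha \circ \psi|+O(t^{-1}).
\end{align*}
Consequently,
\begin{displaymath}
E_{P'}(w_{\alpha,j} \circ \psi) \leq Cr\int_S\chi_\alpha^2 \circ \psi\,dP'+O(t^{-1}).
\end{displaymath}
The same argument applies to $P$ and the identity map. Since $\sum_\alpha\chi_\alpha^2=1$, summation yields
\begin{equation} \label{eq_upper_error}
\sum_{\alpha,j}\big(E_P(w_{\alpha,j})+E_{P'}(w_{\alpha,j} \circ \psi)\big) \leq Cr+O(t^{-1}).
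\end{equation}
Choose first $r$ with $MCr<\frac12$ and then $t$ large. By \eqref{eq_lower_dirichlet} and \eqref{eq_upper_error}, one of the functions $w_{\alpha,j}$ has the required property.
\endproof

\proof[Proof of Theorem \ref{mainthm_duality}]
Write $W=(\R^k,h)$. Suppose that $h$ is universally calibrated for $\mu$ and that $h^*$ is universally calibrated for $\mu^*$. Let $m,P$ and $m',P'$ be the corresponding measures from Lemma \ref{lemma_expansion}. Put $\psi:=\gamma^{-1}$ and let $\rho$ be the push-forward of $m'$ under $\psi$.

Let $w$ be smooth and even and $h_\epsilon:=he^{\epsilon w}$. By \eqref{eq_jacobians},
\begin{displaymath}
\log\frac{J_\mu(h_\epsilon)}{J_\mu(h)}+\log\frac{J_{\mu^*}(h_\epsilon^*)}{J_{\mu^*}(h^*)}=0.
\end{displaymath}
We apply Proposition \ref{prop_second_variation} to the first term with the family $\epsilon w$, and to the second one with the family $v_\epsilon$ of Lemma \ref{lemma_dual}, whose derivative at $0$ is $-w \circ \psi$. This gives
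\begin{multline*}
0 \geq k\epsilon\left(\int_S w\,dm-\int_S w\,d\rho\right)\\
+\epsilon^2\left(k\int_S q_p(\nabla w)d\rho-CE_P(w)-CE_{P'}(w \circ \psi)\right)+O(|\epsilon|^3),
\end{multline*}
with $C$ independent of $w$. Add the inequalities for $\epsilon$ and $-\epsilon$, divide by $2\epsilon^2$ and let $\epsilon \to 0$. We obtain
\begin{displaymath}
k\int_S q_p(\nabla w)d\rho \leq C\big(E_P(w)+E_{P'}(w \circ \psi)\big)
\end{displaymath}
for all smooth even $w$. The forms $q_p$ are uniformly positive definite, so this contradicts Lemma \ref{lemma_oscillation}.
\endproof

\proof[Proof of Theorem \ref{mainthm_ht}]
Suppose that the Minkowski norm $h$ is universally calibrated for the volume with $J=J_b^{1-\theta}J_{ht}^\theta$. Let $\rho_0$ be the probability measure proportional to $h^{-k}\sigma$. Let $\rho$ be the push-forward under $\gamma^{-1}$ of the probability measure proportional to $(h^*)^{-k}\sigma$. For $h_\epsilon=he^{\epsilon w}$, equation \eqref{eq_jacobians} and Jensen's inequality give
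\begin{displaymath}
\log\frac{J_b(h_\epsilon)}{J_b(h)}=-\log\int_S e^{-k\epsilon w}d\rho_0 \leq k\epsilon\int_S w\,d\rho_0.
\end{displaymath}
Using $\log s \leq s-1$ and Lemma \ref{lemma_dual}, we also get
\begin{align*}
\log\frac{J_{ht}(h_\epsilon)}{J_{ht}(h)} & \leq \int_S\left(e^{-kv_\epsilon \circ \gamma}-1\right)d\rho\\
& =k\epsilon\int_S w\,d\rho+\epsilon^2\int_S\left(\frac{k^2}{2}w^2-kq_p(\nabla w)\right)d\rho+O(|\epsilon|^3).
\end{align*}
Compare the resulting upper bound for $\log(J(h_\epsilon)/J(h))$ with the lower bound of Proposition \ref{prop_second_variation}. Adding the inequalities for $\pm\epsilon$ as before, we arrive at
\begin{displaymath}
\theta k\int_S q_p(\nabla w)d\rho \leq CE_P(w)+\frac{k^2}{2}\|w\|_\infty^2 \leq \left(C+\frac{k^2}{2}\right)E_P(w)
\end{displaymath}
for all smooth even $w$. Since $\theta>0$, this again contradicts Lemma \ref{lemma_oscillation}.
\endproof

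\begin{Proposition} \label{prop_open}
For each $\mu$, the universally calibrated norms on $\R^k$ form a closed subset of the space of norms. Hence the conclusions of Theorems \ref{mainthm_duality} and \ref{mainthm_ht} hold on open and dense sets of norms.
\end{Proposition}

\proof
Let $h_n$ be universally calibrated, with $\lambda_n^{-1}h \leq h_n \leq \lambda_nh$ and $\lambda_n \to 1$. Let $(V,\|\cdot\|)$ contain $W=(\R^k,h)$. The norm
\begin{displaymath}
\|v\|_n:=\inf_{x \in W}\big(h_n(x)+\lambda_n\|v-x\|\big)
\end{displaymath}
restricts to $h_n$ on $W$ and lies between $\lambda_n^{-1}\|\cdot\|$ and $\lambda_n\|\cdot\|$. Forms calibrating $W$ in $(V,\|\cdot\|_n)$ are therefore bounded, and each accumulation point calibrates $W$ in $(V,\|\cdot\|)$. The second claim follows because $h \mapsto h^*$ is continuous and Minkowski norms are dense.
\endproof

Remark: since the inscribed Riemannian volume is $k$-convex, its dual, the circumscribed Riemannian volume, is not. The opposite is asserted in the version of the preprint \cite{basso23} available to us, so we add a direct check. Identify $2$-vectors in $\ell^3_\infty$ with vectors by the cross product. The circumscribed Riemannian density equals $\frac12$ at $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$, where the sections of the cube are rectangles. At their sum $(2,2,2)$, where the section is a regular hexagon, it equals $\sqrt3>\frac32$.

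\section{Affine inequalities}

At the Euclidean norm we can average over rotations. The unknown measures $m$ and $P$ then disappear, and we are left with inequalities which do not depend on $\mu$.

\begin{Proposition} \label{prop_euclidean}
There is a constant $C=C(k)$ with the following property. Let $\mu$ be $k$-convex, let $h$ be any norm on $\R^k$ and put $G(p):=\nabla h(p)-p$, which is defined almost everywhere on $S$. Then
\begin{displaymath}
J_\mu(h) \geq 1+k\int_S(h-1)d\sigma-C\sum_{i<j}\|G_i\|_\sigma\|G_j\|_\sigma-C\sum_{|I| \geq 3}\prod_{i \in I}\|G_i\|_\infty.
\end{displaymath}
\end{Proposition}

\proof
We use Lemmas \ref{lemma_form} and \ref{lemma_expansion} for the Euclidean norm. Then $f(p)=p$, and the constant depends only on $k$.

Let $g:S \to \R^k$ be continuous with $h^*(g) \leq 1$, and let $H:=g-f$. For $A \in \mathrm{SO}(k)$ put $H^A(p):=A^{-1}H(Ap)$. Then $h_{f+H^A} \leq h \circ A$, so that $\Omega(f+H^A) \leq J_\mu(h)$. The components of $H^A$ in the basis $A^{-1}e_1,\ldots,A^{-1}e_k$ are the functions $H_i \circ A$. Hence
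\begin{multline*}
J_\mu(h) \geq 1+k\int_S\langle H(Ap),Ap\rangle dm(p)\\
-C\sum_{i<j}\|H_i \circ A\|_P\|H_j \circ A\|_P-C\sum_{|I| \geq 3}\prod_{i \in I}\|H_i\|_\infty.
\end{multline*}
Integrating over $A$ and using the Cauchy-Schwarz inequality, we obtain the same inequality with $A$ the identity and with $\sigma$ in place of $m$ and $P$.

Let $T_n$ be spherical convolution with continuous, non-negative zonal kernels of integral one and shrinking support. These operators are contractions on $L^2(\sigma)$ and $L^\infty(\sigma)$, and they converge strongly to the identity on $L^2(\sigma)$ and on $C(S)$. By convexity, $g:=T_n\nabla h$ satisfies $h^*(g) \leq 1$. For this choice $H=T_nG+(T_nf-f)$, and the claim follows as $n \to \infty$.
\endproof

\proof[Proof of Theorem \ref{mainthm_gap}]
All constants in this proof depend only on $k$. Let $\eta \leq \frac\pi4$. Write points of $S$ as $p=(\sin\phi,\cos\phi \cdot y)$ with $|\phi| \leq \frac\pi2$ and $y \in S^{k-2}$. The distribution of $\phi$ under $\sigma$ is $a_k\cos^{k-2}\phi\,d\phi$ for some $a_k>0$.

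Let $h$ be the norm with unit ball $B_\eta$. Both $h$ and $h^*$ equal $1$ on $S$ outside the zone $|\phi| \leq \eta$. Inside the zone,
\begin{displaymath}
h(p)=\frac{\cos\phi}{\cos\eta}, \qquad h^*(p)=\cos(\eta-|\phi|).
\end{displaymath}
Let $F(\phi)$ be one of these two functions. Then $|F-1| \leq \eta^2$ and $|F'| \leq 2\eta$. The corresponding map $G$ vanishes outside the zone, and inside it equals
\begin{displaymath}
G=(F-1)p+F' \cdot (\cos\phi,-\sin\phi \cdot y).
\end{displaymath}
Thus $|G_1| \leq 3\eta$ and $|G_j| \leq 3\eta^2$ for $j \geq 2$. Since the zone has measure $O(\eta)$, the first sum in Proposition \ref{prop_euclidean} is $O(\eta^4)$, and the second one is $O(\eta^5)$.

Next,
\begin{align*}
\int_S(h-1)d\sigma & =2a_k(\tan\eta-\eta)+O(\eta^5)=\frac23a_k\eta^3+O(\eta^5),\\
\int_S(h^*-1)d\sigma & =2a_k(\sin\eta-\eta)+O(\eta^5)=-\frac13a_k\eta^3+O(\eta^5).
\end{align*}
Proposition \ref{prop_euclidean} therefore yields
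\begin{displaymath}
J_\mu(h) \geq 1+\frac23ka_k\eta^3-C\eta^4, \qquad J_\nu(h^*) \geq 1-\frac13ka_k\eta^3-C\eta^4.
\end{displaymath}
By \eqref{eq_jacobians}, for small $\eta$,
\begin{displaymath}
\frac{\V_\mu(B_\eta)}{\V_{\nu^*}(B_\eta)}=J_\mu(h)J_\nu(h^*) \geq 1+\frac13ka_k\eta^3-C'\eta^4,
\end{displaymath}
which proves the theorem.
\endproof

In the plane, the comparison between convex volumes and their duals holds to second order in every direction. The self-dual mean of $\mu^b$ and $\mu^{ht}$ lies between the two classes.

\begin{Proposition} \label{prop_planar}
Let $\mu$ and $\nu$ be $2$-convex, and let $h_\epsilon$ be a smooth family of Minkowski norms on $\R^2$ with $h_0=|\cdot|$. Then
\begin{displaymath}
J_{\nu^*}(h_\epsilon)-O(|\epsilon|^3) \leq \sqrt{J_b(h_\epsilon)J_{ht}(h_\epsilon)} \leq J_\mu(h_\epsilon)+O(|\epsilon|^3).
\end{displaymath}
\end{Proposition}

\proof
The first inequality is the second one for $\nu$ and $h_\epsilon^*$, so it is enough to prove the second.

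Identify $\R^2$ with $\mathbb{C}$ and parametrize $S$ by $e^{i\phi}$. Let $\Omega$ be the form of Lemma \ref{lemma_form} for the Euclidean norm. After averaging, we may assume that it is invariant under rotations of $S$. For a smooth map $g=\sum_n \hat g(n)e^{in\phi}$, invariance gives
\begin{displaymath}
\Omega(g)=\sum_n c_n|\hat g(n)|^2, \qquad c_n:=\Omega(\cos n\phi,\sin n\phi).
\end{displaymath}
We have $c_1=1$ and $c_0=0$. For $n \neq 0$, the map $e^{in\phi}$ induces the Euclidean norm, so $|c_n| \leq 1$. Therefore
\begin{equation} \label{eq_fourier}
J_\mu(h_g) \geq |\hat g(1)|^2-\sum_{n \neq 1}|\hat g(n)|^2.
\end{equation}

Write $F(\phi):=h_\epsilon(e^{i\phi})$. Let $\bar F$ be the mean of $F$, let $s$ be its variance and let $d$ be the mean of $(F')^2$. Put
\begin{displaymath}
g(\phi):=\nabla h_\epsilon\left(e^{i(\phi-F'(\phi)/2)}\right).
\end{displaymath}
Then $h_g \leq h_\epsilon$. The curve $\nabla h_\epsilon(e^{i\phi})=e^{i\phi}(F+iF')$ has derivative $ie^{i\phi}(F+F'')$, and Taylor's formula gives
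\begin{displaymath}
\mathrm{Re}(e^{-i\phi}g)=F-\frac18(F')^2+O(|\epsilon|^3), \qquad \mathrm{Im}(e^{-i\phi}g)=\frac12F'+O(\epsilon^2).
\end{displaymath}
By \eqref{eq_fourier} and Parseval's identity,
\begin{displaymath}
J_\mu(h_\epsilon) \geq \left(\bar F^2-\frac d4\right)-\left(s+\frac d4\right)+O(|\epsilon|^3).
\end{displaymath}
On the other hand, $J_b(h_\epsilon)=\bar F^2-3s+O(|\epsilon|^3)$. Since $F$ is the support function of the dual unit ball, $J_{ht}(h_\epsilon)=\bar F^2+s-d$. The geometric mean of these two numbers is $\bar F^2-s-\frac d2+O(|\epsilon|^3)$.
\endproof

Remark: the geometric mean is attained by a convex volume on a large family of norms. Suppose that $h$ is a Radon norm, that is, $B^\circ=\lambda iB$ for its unit ball $B$ and some $\lambda>0$. Then the mass* of $e_1 \wedge e_2$ is $\max_{\xi,\xi' \in B^\circ}\det(\xi,\xi')=\lambda=\sqrt{J_b(h)J_{ht}(h)}$.

\section{Busemann's density in codimension two}

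Busemann, Ewald and Shephard showed that, for Minkowski norms, the Holmes-Thompson density is calibrated in a neighborhood of each plane \cite{busemann_ewald_shephard}, see also \cite{berck04}. We prove the analogous statement for Busemann's density in codimension two. It includes three-planes in five-dimensional spaces, the first case not covered by \cite{busemann49, burago_ivanov12}.

\begin{Proposition} \label{prop_codim_two}
Let $V$ be a space of dimension $k+2$ with a Minkowski norm and let $W \subset V$ be a $k$-plane. There is $\Omega \in \Lambda^kV^*$ such that $|\Omega|=\mu^b_k$ on $\Lambda^kW$, while $|\Omega(a)|<\mu^b_k(a)$ for every non-zero simple $a$ which spans a plane close to, but different from, $W$.
\end{Proposition}

\proof
Write $V=\R^k \oplus \R^2$ with $W=\R^k$. The planes near $W$ are the graphs of small $2 \times k$ matrices $T$. Put
\begin{displaymath}
a(T):=(e_1,Te_1) \wedge \ldots \wedge (e_k,Te_k).
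\end{displaymath}
Up to sign, the coordinates of $a(T)$ are $1$, the entries of $T$ and its $2 \times 2$ minors.

For small $\delta \geq 0$, the formula $\|(x,y)\|_\delta^2:=\|(x,y)\|^2-\delta|y|^2$ defines a Minkowski norm. Its Busemann density at $a(T)$ is the smooth function
\begin{displaymath}
F_\delta(T):=\left(\int_S\|(p,Tp)\|_\delta^{-k}d\sigma(p)\right)^{-1}.
\end{displaymath}
Fix such a $\delta>0$. If $T$ has rank one, then $a(tT)$ is affine in $t$ and the graphs of all $tT$ lie in one subspace of dimension $k+1$. By Theorem \ref{thm_busemann}, the function $t \mapsto F_\delta(tT)$ is convex. Thus the Hessian of $F_\delta$ at $0$ is non-negative on matrices of rank one. Theorem \ref{thm_terpstra} and Taylor's formula give $\Omega \in \Lambda^kV^*$ with
\begin{displaymath}
F_\delta(0)=\Omega(a(0)), \qquad F_\delta(T) \geq \Omega(a(T))-O(|T|^3).
\end{displaymath}
Expanding the integrand, we find
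\begin{displaymath}
F_0(T)-F_\delta(T)=\frac{k\delta}{2}F_0(0)^2\int_S\frac{|Tp|^2}{\|(p,0)\|^{k+2}}d\sigma(p)+O(|T|^3).
\end{displaymath}
The integral is a positive definite quadratic form in $T$. Hence $F_0(0)=\Omega(a(0))$ and $F_0(T)>\Omega(a(T))>0$ for all small $T \neq 0$.
\endproof

\begin{thebibliography}{99}

\bibitem{alvarez_thompson}
J.~C. \'Alvarez Paiva and A.~C. Thompson.
Volumes on normed and Finsler spaces.
In {\em A sampler of Riemann-Finsler geometry}, MSRI Publ. 50, pages 1--48. Cambridge Univ. Press, 2004.

\bibitem{basso23}
G.~Basso.
Finsler currents.
Preprint, arXiv:2305.18095.

\bibitem{berck04}
G.~Berck.
Minimalit\'e des sous-vari\'et\'es totalement g\'eod\'esiques en g\'eom\'etrie finsl\'erienne.
arXiv:math/0409320.

\bibitem{bernig14}
A.~Bernig.
Centroid bodies and the convexity of area functionals.
{\em J. Differential Geom.} 98 (2014), 357--373.

\bibitem{burago_ivanov02}
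D.~Burago and S.~Ivanov.
On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume.
{\em Ann. of Math. (2)} 156 (2002), 891--914.

\bibitem{burago_ivanov04}
D.~Burago and S.~Ivanov.
Gaussian images of surfaces and ellipticity of surface area functionals.
{\em Geom. Funct. Anal.} 14 (2004), 469--490.

\bibitem{burago_ivanov12}
D.~Burago and S.~Ivanov.
Minimality of planes in normed spaces.
{\em Geom. Funct. Anal.} 22 (2012), 627--638.

\bibitem{busemann49}
H.~Busemann.
A theorem on convex bodies of the Brunn-Minkowski type.
{\em Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 27--31.

\bibitem{busemann_ewald_shephard}
H.~Busemann, G.~Ewald and G.~C. Shephard.
Convex bodies and convexity on Grassmann cones I--IV.
{\em Math. Ann.} 151 (1963), 1--41.

\bibitem{busemann_petty56}
H.~Busemann and C.~M. Petty.
Problems on convex bodies.
{\em Math. Scand.} 4 (1956), 88--94.

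\bibitem{dacorogna_book}
B.~Dacorogna.
{\em Direct methods in the calculus of variations}.
Second edition, Springer, 2008.

\bibitem{gromov83}
M.~Gromov.
Filling Riemannian manifolds.
{\em J. Differential Geom.} 18 (1983), 1--147.

\bibitem{grothendieck53}
A.~Grothendieck.
R\'esum\'e de la th\'eorie m\'etrique des produits tensoriels topologiques.
{\em Bol. Soc. Mat. S\~ao Paulo} 8 (1953), 1--79.

\bibitem{ivanov08}
S.~Ivanov.
Volumes and areas of Lipschitz metrics.
{\em St. Petersburg Math. J.} 20 (2009), 381--405.

\bibitem{pisier12}
G.~Pisier.
Grothendieck's theorem, past and present.
{\em Bull. Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{schneider_book}
R.~Schneider.
{\em Convex bodies: the Brunn-Minkowski theory}.
Second edition, Cambridge Univ. Press, 2014.

\bibitem{terpstra39}
F.~J. Terpstra.
Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung.
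{\em Math. Ann.} 116 (1939), 166--180.

\end{thebibliography}

\end{document}
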